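\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathscr{C}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\Trap}{\mathrm{Trap}}
\newcommand{\Wall}{\mathrm{Wall}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{A short proof of the absence of percolation\\ for Poisson outdegree-one graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coupier, Dereudre and Le Stum proved that an outdegree-one graph built on a Poisson point process has only finite clusters as soon as it satisfies their Loop and Shield assumptions. We give a short proof of this theorem, with the same hypotheses and in every dimension. Once the configuration outside a shielded box is fixed, the inside of the box can route the incoming branches in only finitely many ways. Hence the number of vertices trapped by the box is at most its conditional mean divided by a local quantity. Thanks to this inequality, the Loop assumption is applied only once and does not have to be made local or quantitative.
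\end{abstract}

\section{Introduction}

Join each point of a homogeneous Poisson process to its nearest neighbour, or to the point whose ball stops its own in the lilypond model. In both cases every vertex has one outgoing edge, and all the clusters are finite. This was shown by H\"aggstr\"om and Meester \cite{HM}, and it can be explained by the absence of descending chains, see Daley and Last \cite{DL}. No such monotonicity is available when segments grow instead of balls. For line-segment models the absence of percolation was conjectured by Daley, Ebert and Last \cite{DEL}, and Hirsch \cite{H} obtained it by sprinkling for one-sided segments with four possible directions.

Coupier, Dereudre and Le Stum \cite{CDL} settled the isotropic one-sided case by means of a general theorem, which has two hypotheses. The Loop assumption \textbf{(LA)} says that the branch issued from any vertex can be closed into a loop by adding $k$ points, at little cost to the number of vertices lying behind it. The Shield assumption \textbf{(SA)} says that a contour of typical large boxes decouples the edges on its two sides. Their strategy was later adapted to planar germ-grain models with unbounded velocities \cite{CDL2} and with general continuous paths \cite{CDG}. These two works do not reprove the general theorem, and we know of no proof of it other than the original one.

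The difficulty is one of uniformity. An infinite branch could be closed at each of its vertices, but the sets of suitable added points might shrink very fast along the branch. In \cite{CDL} this is excluded by making \textbf{(LA)} local and quantitative. One argues that the three conditions of \textbf{(LA)} can be checked in a bounded window, although one of them compares the sizes of two sets of unbounded extent. A covering argument then produces a deterministic ball of added points which works infinitely often along the branch. A growth estimate for these ``almost looping points'' and a change of measure, both under the Palm distribution, lead to a contradiction.

We replace all of these steps by one inequality (Proposition \ref{prop:key}), in which \textbf{(LA)} plays no role. Let $L$ be the number of vertices outside a box $\Lambda$ whose branch ends in a loop inside $\Lambda$. If $\Lambda$ is surrounded by shields, then
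\begin{equation}
\label{eq:intro}
L \;\le\; \delta^{-1}\, \E\big[\,L \mid \text{configuration outside } \Lambda\,\big] \quad \text{a.s.},
\end{equation}
where $\delta>0$ depends only on the points in a bounded shell around $\Lambda$. The reason is elementary: a nonnegative random variable which is constant on each block of a finite partition is a.s.\ at most its mean divided by the least positive probability of a block. The right-hand side of \eqref{eq:intro} does not change when points are added in $\Lambda$. So it does not matter how small the set of points provided by \textbf{(LA)} is, or how it depends on the distant configuration.

The frame of the argument is still that of \cite{CDL}. From that paper we take the passage from Forward to Backward sets, the comparison with the number of vertices trapped by a loop, and the concentric shields which confine the added points. The use of mass transport to rule out backward percolation is standard \cite{DL,H}. Shields, and the fact that unshielded boxes do not percolate, go back to \cite{H}. A relative of the finiteness behind \eqref{eq:intro} appears in \cite{CDG}, where the picture around a grain is determined up to finitely many local scenarios in order to find room for a small loop. What we add is the inequality \eqref{eq:intro} and its use.

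Section \ref{sect:model} describes the model, and Section \ref{sect:results} states the two assumptions and the theorem. The proof occupies Section \ref{sect:proof}. It relies on no result from the papers above.

\section{General model}
\label{sect:model}

\subsection{Notations}

We follow the notations of \cite{CDL}. A marked point $x=(\xi,u)\in\Rd\times[0;1]$ is said to lie in $B\subset\Rd$ when $\xi\in B$. A configuration is a set of marked points with finitely many elements in each bounded $B$, and $\C$ is the space of configurations, with its usual $\sigma$-algebra. We write $\varphi_B$ for the part of $\varphi$ lying in $B$, $N_B(\varphi)$ for its cardinality, and $\mathscr{S}_B$ for the $\sigma$-algebra generated by $\varphi\mapsto\varphi_B$. The translation $\tau_v$ moves locations by $v$ and keeps the marks.

Two sites of $\Zd$ are adjacent when $|z-z'|_\infty=1$. For $A\subset\Zd$, the set $\partial A$ consists of the sites outside $A$ which are adjacent to a site of $A$.

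\subsection{The outdegree-one model}

Let $\C'\subset\C$ be measurable and translation invariant. A \emph{graph function} is a measurable map $h$ which assigns to $\varphi\in\C'$ and $x\in\varphi$ a point $h(\varphi,x)\in\varphi\setminus\{x\}$, in such a way that $h(\tau_v\varphi,\tau_v x)=\tau_v h(\varphi,x)$ for all $v\in\Rd$. The graph on $\varphi$ has the oriented edges $(x,h(\varphi,x))$. The \emph{branch} of $x$ is the sequence $x,\,h(\varphi,x),\,h(\varphi,h(\varphi,x)),\ldots$, and $\For(x,\varphi)$ is the set of its terms. We set
$$
\Back(x,\varphi)=\{y\in\varphi \,;\, x\in\For(y,\varphi)\}, \qquad C(x,\varphi)=\For(x,\varphi)\cup\Back(x,\varphi).
$$
A branch either ends in a loop, or never repeats a vertex and then spends a finite time in each bounded set. Moreover, two vertices of the same (non-oriented) connected component have intersecting Forward sets, since having intersecting Forward sets is an equivalence relation which contains the edges.

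\subsection{Random outdegree-one model}

Let $Q$ be a probability measure on $[0;1]$ with full support, let $\mu$ be the product of the Lebesgue measure on $\Rd$ and $Q$, and let $\X$ be a Poisson process with intensity $\mu$. We call $(\C',h,\X)$ a \emph{random outdegree-one model} if $\X\in\C'$ a.s.

Besides stationarity and spatial independence, we need the insertion tolerance of $\X$ (see \cite{HS} for this notion), in the following form. If $\mathscr{N}\subset\C$ is measurable and $\P(\X\in\mathscr{N})=0$, then for each $k\ge1$,
\begin{equation}
\label{eq:insertion}
\text{a.s.,}\qquad \X\cup\{x_1,\ldots,x_k\}\notin\mathscr{N} \ \text{ for $\mu^{\otimes k}$-almost every } (x_1,\ldots,x_k).
\end{equation}
Indeed, the multivariate Mecke equation \cite[Theorem 4.4]{LP} gives
$$
\int \P\big(\X\cup\{x_1,\ldots,x_k\}\in\mathscr{N}\big)\,d\mu^{\otimes k}
=\E\sum_{x_1,\ldots,x_k\in\X \text{ distinct}}\mathbf{1}_{\mathscr{N}}(\X)=0 .
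$$

\section{Results}
\label{sect:results}

Here are the two assumptions, as formulated in the arXiv version of \cite{CDL}.

\medskip\noindent\textbf{Loop assumption (LA).}
There are an integer $k\ge1$ and a constant $C_1$ such that, a.s., each $x\in\X$ admits a nonempty open ball $A_x\subset(\Rd\times[0;1])^k$ with the following properties. For $(x_1,\ldots,x_k)\in A_x$, writing $\psi=\X\cup\{x_1,\ldots,x_k\}$ and $F=\{x,x_1,\ldots,x_k\}$:
\begin{itemize}
\item[(i)] $\For(x,\psi)\subset F$;
\item[(ii)] each $x_i$ is in the connected component of $x$ in $\psi$, and $\For(x_i,\psi)\subset F$;
\item[(iii)] $\#\Back(x,\psi)\ge\#\Back(x,\X)-C_1$ in $\mathbb{N}\cup\{\infty\}$.
\end{itemize}

\medskip\noindent\textbf{Shield assumption (SA).}
There are an integer $\alpha\ge1$ and events $(\mathscr{E}_m)_{m\ge1}$ such that:
\begin{itemize}
\item[(i)] $\mathscr{E}_m\in\mathscr{S}_{[-\alpha m;\alpha m]^d}$;
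\item[(ii)] $\P(\X\in\mathscr{E}_m)\to1$ as $m\to\infty$;
\item[(iii)] let $A_1,A_2,V\subset\Zd$ be disjoint with $\partial A_1\cup\partial A_2\subset V$, and put
$$
\mathcal{A}_i=\big(A_i+[-\tfrac12;\tfrac12]^d\big)\setminus\big(V+[-\alpha;\alpha]^d\big).
$$
If $m\ge 1$, $\varphi,\varphi'\in\C'$ and $\tau_{-mz}\varphi\in\mathscr{E}_m$ for every $z\in V$, then
$$
h(\varphi,x)=h\big(\varphi_{(m\mathcal{A}_2)^c}\cup\varphi'_{m\mathcal{A}_2},\,x\big)\quad\text{for all } x\in\varphi_{m\mathcal{A}_1}.
$$
\end{itemize}
We use these conditions only when the modified configurations belong to $\C'$.

\begin{theo}[Theorem 3.1 of \cite{CDL}]
\label{mainTH}
Under \textbf{(LA)} and \textbf{(SA)}, all the connected components of a random outdegree-one model are a.s.\ finite. In particular,
$$
\P\big(\forall x\in\X,\ \#C(x,\X)<\infty\big)=1 .
$$
\end{theo}

The proof does not use the shape of $A_x$, but only the fact that, for each $x$, the tuples satisfying the three items of \textbf{(LA)} form a set of positive $\mu^{\otimes k}$-measure. It therefore also covers a constant $C_1$ depending on the configuration. Indeed, the least nonnegative integer $C_1$ for which this weaker property holds is a translation invariant function of $\X$, hence is a.s.\ constant by ergodicity.

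For the applications to the line-segment and navigation models, the two assumptions are checked in Section 5 of \cite{CDL}. We do not revisit that verification.

\section{Proof of Theorem \ref{mainTH}}
\label{sect:proof}

\subsection{Sketch of the proof}

By mass transport, the number of vertices trapped in a given box is integrable (Section \ref{sect:transport}). Using two walls of shields (Section \ref{sect:walls}), we bound this number by its conditional mean (Section \ref{sect:key}). This defines \emph{good} boxes, a local and very likely property. In a good box, \textbf{(LA)} turns a Backward set into trapped vertices, so Backward sets are integrable there (Section \ref{sect:back}). By mass transport again, a branch visits finitely many good boxes. An infinite branch cannot do so (Section \ref{sect:conclusion}).

Until it is chosen in Section \ref{sect:back}, the integer $m\ge1$ is arbitrary. We use the cubes and shells
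$$
\Lambda_j=[-(2j+1)\alpha m;(2j+1)\alpha m]^d \quad (j\ge0),\qquad S_j=\Lambda_j\setminus\Lambda_{j-1}\quad (j\ge1).
$$

\subsection{Mass transport}
\label{sect:transport}

Let $T_0(\varphi)$ be a measurably chosen subset of $\varphi$, and set $T_z(\varphi)=\tau_{mz}T_0(\tau_{-mz}\varphi)$ for $z\in\Zd$. Let $\Delta=[0;m)^d$. By stationarity, $T_0(\X)$ has on average as many points in $\Delta-mz$ as $T_z(\X)$ has in $\Delta$. Summing over $z$ gives the mass transport identity
\begin{equation}
\label{eq:mtp}
\E\,\#T_0(\X)=\E\sum_{x\in\X_\Delta}\#\{z\in\Zd\,;\,x\in T_z(\X)\}.
\end{equation}
Let $\Trap(B,\varphi)$ be the set of $x\in\varphi$ whose branch ends in a loop contained in $B$.

\begin{lem}
\label{lem:trap}
For every cube $B$, $\E\,\#\Trap(B,\X)<\infty$.
\end{lem}

\begin{proof}
Apply \eqref{eq:mtp} to $T_z=\Trap(B+mz,\cdot)$. A branch ends in at most one loop, and the number of translates $B+mz$ containing that loop is bounded by a constant.
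\end{proof}

\subsection{Construction of walls}
\label{sect:walls}

Let $A\subset\Zd$ be finite. The sets $A_1=A$, $V=\partial A$ and $A_2=\Zd\setminus(A\cup\partial A)$ are admissible in \textbf{(SA)}, and remain so when $A_1$ and $A_2$ are exchanged. They give a partition of $\Rd$ into
$$
\In(A)=m\mathcal{A}_1,\qquad \Wall(A)=\bigcup_{z\in\partial A}(mz+\Lambda_0),\qquad \Out(A)=m\mathcal{A}_2,
$$
where $\In(A)$ is bounded. Let $W(A)\in\mathscr{S}_{\Wall(A)}$ be the event that $\tau_{-mz}\varphi\in\mathscr{E}_m$ for all $z\in\partial A$. Below, ``determined by'' means ``a.s.\ given by a measurable function of''.

\begin{lem}
\label{lem:wall}
Let $(I,O)$ be $(\In(A),\Out(A))$ or $(\Out(A),\In(A))$. A.s.\ on $W(A)$, the edges starting in $I$ end outside $O$, and they are determined by $\X_{O^c}$.
\end{lem}

\begin{proof}
Let $\X'$ be an independent copy of $\X$. Then $\X_{O^c}\cup\X'_O$ has the law of $\X$, so it lies in $\C'$ a.s. By \textbf{(SA)}, a.s.\ on $\{\X\in W(A)\}$,
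$$
h(\X,x)=h(\X_{O^c}\cup\X'_O,x)\quad\text{for all }x\in\X_I .
$$
This point belongs to both configurations. Since $\X\cap\X'=\emptyset$ a.s., it lies outside $O$. For the second claim, use Fubini's theorem to freeze $\X'$ at a value for which the identity holds for almost every $\X\in W(A)$.
\end{proof}

For $j\ge1$ and $A=\{z\,;\,|z|_\infty<2j\alpha\}$, the sets $\In(A)$, $\Wall(A)$ and $\Out(A)$ are $\Lambda_{j-1}$, $S_j$ and $\Lambda_j^c$, up to the boundary of $\Lambda_{j-1}$, which a.s.\ carries no point. So $W(A)$ is a.s.\ equal to an event $W_j\in\mathscr{S}_{S_j}$, and a.s.\ on $W_j$:
\begin{itemize}
\item[(W1)] the edges starting in $\Lambda_{j-1}$ end in $\Lambda_j$ and are determined by $\X_{\Lambda_j}$;
\item[(W2)] the edges starting outside $\Lambda_j$ end outside $\Lambda_{j-1}$ and are determined by $\X_{\Lambda_{j-1}^c}$.
\end{itemize}

\subsection{Conditioning on the outside of a box}
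\label{sect:key}

Put $\Lambda=\Lambda_k$, $S=S_{k+1}\cup S_{k+2}$ and $W=W_{k+1}\cap W_{k+2}\in\mathscr{S}_S$. Let $L(\varphi)$ be the number of points of $\Trap(\Lambda,\varphi)$ lying outside $\Lambda$, with $L=0$ off $\C'$, and let
$$
\bar L(\varphi)=\E\,L(\varphi_{\Lambda^c}\cup\X_\Lambda).
$$
The function $\bar L$ depends only on $\varphi_{\Lambda^c}$, and $\E\bar L(\X)=\E L(\X)<\infty$ by Lemma \ref{lem:trap}.

\begin{prop}
\label{prop:key}
There is an $\mathscr{S}_S$-measurable function $\delta:\C\to[0;1]$, positive on $W$, such that
\begin{equation}
\label{eq:key}
\delta(\X)\,L(\X)\le\bar L(\X)\quad\text{a.s.}
\end{equation}
\end{prop}

\begin{proof}
Set $\delta=0$ off $W$, and work on $W$. For $x\in\X_{\Lambda^c}$, let $g(x)$ be the next term of the branch of $x$ which lies outside $\Lambda$, with $g(x)=\dagger$ if there is none. Then $L(\X)$ is the number of $x\in\X_{\Lambda^c}$ that some iterate of $g$ sends to $\dagger$.

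If $x$ lies outside $\Lambda_{k+1}$, then by (W2) with $j=k+1$ we have $g(x)=h(\X,x)$, and this point is determined by $\X_{\Lambda^c}$. The rest of $g$ is its restriction $\pi$ to $\X_{S_{k+1}}$. To compute $\pi$ one only follows edges starting in $\Lambda_{k+1}$. By (W1) with $j=k+2$, the map $\pi$ is therefore determined by $\X_{\Lambda_{k+2}}$, and it sends $\X_{S_{k+1}}$ into $\X_S\cup\{\dagger\}$. Hence there are measurable functions $\Pi$ and $\ell\ge 0$ such that, a.s.\ on $W$,
$$
\pi=\Pi(\X_S,\X_\Lambda),\qquad L(\X)=\ell(\X_{\Lambda^c},\pi).
$$
We may take $\Pi(\sigma,\cdot)$ to have its values in the \emph{finite} set of maps $\sigma_{S_{k+1}}\to\sigma\cup\{\dagger\}$. (Such maps are encoded by listing the points of $\sigma$ in lexicographic order.)

For each map $a$ in this set, let $p(\sigma,a)=\P(\Pi(\sigma,\X_\Lambda)=a)$. For $\varphi\in W$, define $\delta(\varphi)$ as the least nonzero number among the $p(\varphi_S,a)$. Now $\X_\Lambda$ is independent of $\X_{\Lambda^c}$, which determines $\X_S$ and $W$. So $p(\X_S,\cdot)$ is the conditional law of $\pi$ given $\X_{\Lambda^c}$. Thus, a.s.\ on $W$, we have $p(\X_S,\pi)>0$ and
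\[
\bar L(\X)=\sum_a p(\X_S,a)\,\ell(\X_{\Lambda^c},a)\;\ge\;p(\X_S,\pi)\,L(\X)\;\ge\;\delta(\X)\,L(\X).\qedhere
\]
\end{proof}

\subsection{Backward sets in a good box}
\label{sect:back}

Let $r=2(2k+5)\alpha$ and $D=(2r+1)^d$. The event $\mathscr{E}_m\cap W_1\cap\dots\cap W_{k+2}$ is a.s.\ an intersection of translates of $\mathscr{E}_m$, whose number does not depend on $m$. We fix $m$ so large that its probability exceeds $1-3^{-dD}$. Since $\delta>0$ on $W$, we can then fix $\varepsilon>0$ such that
\begin{equation}
\label{eq:good}
G=\mathscr{E}_m\cap W_1\cap\dots\cap W_k\cap\{\delta\ge\varepsilon\}
\quad\text{satisfies}\quad q:=\P(\X\notin G)<3^{-dD}.
\end{equation}
Note that $G\in\mathscr{S}_{\Lambda_{k+2}}$. The next proof is the only place where \textbf{(LA)} is used.

\begin{prop}
\label{prop:back}
$\displaystyle \E\Big[\mathbf{1}_G(\X)\sum_{x\in\X_{\Lambda_0}}\#\Back(x,\X)\Big]<\infty$.
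\end{prop}

\begin{proof}
Outside a null set $\mathscr{N}$, a configuration belongs to $\C'$, satisfies \eqref{eq:key}, and, for each $j$ such that it lies in $W_j$, has no edge between $\Lambda_{j-1}$ and $\Lambda_j^c$. Fix a realization $\X\in G$ for which \textbf{(LA)} and \eqref{eq:insertion} hold, and a point $x\in\X_{\Lambda_0}$. Since $Q$ has full support, $\mu^{\otimes k}(A_x)>0$. So we can pick $(x_1,\ldots,x_k)\in A_x$ such that $\psi=\X\cup\{x_1,\ldots,x_k\}\notin\mathscr{N}$.

We claim that $F=\{x,x_1,\ldots,x_k\}$ lies in $\Lambda$. Suppose that some $x_i$ does not. Then one of the $k$ shells $S_1,\ldots,S_k$, say $S_j$, contains no point of $F$. As $\psi$ and $\X$ agree in $S_j$, we have $\psi\in W_j$. In $\psi$, the branches of $x$ and $x_i$ stay in $F$ by Items (i) and (ii) of \textbf{(LA)}, so they do not enter $S_j$, and they cannot jump over it. The first remains in $\Lambda_{j-1}$ and the second in $\Lambda_j^c$. But they must meet, because $x$ and $x_i$ are in the same component. This proves the claim.

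Consequently $\psi$ and $\X$ agree outside $\Lambda$. So $\delta(\psi)=\delta(\X)\ge\varepsilon$ and $\bar L(\psi)=\bar L(\X)$, and \eqref{eq:key} for $\psi$ gives $L(\psi)\le\bar L(\X)/\varepsilon$. Moreover $\For(x,\psi)\subset F$ lies in $\Lambda$, so $\Back(x,\psi)\subset\Trap(\Lambda,\psi)$. By Item (iii) of \textbf{(LA)},
$$
\#\Back(x,\X)\;\le\;C_1+N_\Lambda(\psi)+L(\psi)\;\le\;C_1+k+N_\Lambda(\X)+\bar L(\X)/\varepsilon .
$$
Sum this over $x\in\X_{\Lambda_0}$. The result is integrable, since Poisson variables have second moments and $N_{\Lambda_0}(\X)$ is independent of the integrable variable $\bar L(\X)$.
\end{proof}

\subsection{Proof of Theorem \ref{mainTH}: conclusion}
\label{sect:conclusion}

Call the site $z\in\Zd$, and the box $mz+\Lambda_0$, \emph{good} if $\tau_{-mz}\X\in G$, and \emph{bad} otherwise.

\medskip\noindent\emph{Step 1: a.s., each branch visits finitely many good boxes.}
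Let $T_0(\varphi)$ be the union of the sets $\Back(y,\varphi)$, $y\in\varphi_{\Lambda_0}$, if $\varphi\in G$, and the empty set otherwise. Then $x\in T_z(\X)$ exactly when the box $mz+\Lambda_0$ is good and is visited by the branch of $x$. By Proposition \ref{prop:back}, both sides of \eqref{eq:mtp} are finite. This proves the claim for the branches starting in $\Delta$, and for all branches by stationarity.

\medskip\noindent\emph{Step 2: a.s., the connected sets of bad sites are finite.}
This is the usual Peierls count. Since $G\in\mathscr{S}_{\Lambda_{k+2}}$, sites at mutual $|\cdot|_\infty$-distance larger than $r$ are bad independently. Among any $n$ distinct sites one can greedily select at least $n/D$ such sites. So the probability that a given site starts a self-avoiding path of $n$ bad sites is at most $3^{dn}q^{n/D}$, which tends to $0$ by \eqref{eq:good}.

\medskip\noindent\emph{Step 3: no forward percolation.}
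Work on the almost sure event where Steps 1 and 2 hold, together with Lemma \ref{lem:wall} for each of the countably many finite sets $A$. Suppose that some branch never repeats a vertex. By Step 1, it contains a vertex $y$ whose own branch avoids all the good boxes. Choose $z$ such that $y$ lies in $m(z+[-\frac12;\frac12]^d)$. This cell is contained in $mz+\Lambda_0$, so $z$ is bad. Let $A$ be the connected component of $z$ among the bad sites, which is finite by Step 2. The sites of $\partial A$ are good, so $W(A)$ occurs and $\Wall(A)$ is a union of good boxes. Thus the branch of $y$ starts in $\In(A)$ and never enters $\Wall(A)$. By Lemma \ref{lem:wall} it cannot jump to $\Out(A)$. It therefore stays in the bounded set $\In(A)$, a contradiction. Hence every branch ends in a loop.

\medskip\noindent\emph{Step 4: no backward percolation.}
The branches of a connected component meet each other, so they all end in the same loop. The component is therefore contained in $\Trap([-n;n]^d,\X)$ for some integer $n$. By Lemma \ref{lem:trap}, all these sets are a.s.\ finite. \qed

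\begin{thebibliography}{99}

\bibitem{CDG} D. Coupier, D. Dereudre and J.-B. Gou\'er\'e. Absence of percolation for infinite Poissonian systems of stopped paths. arXiv:2409.15824, 2024.

\bibitem{CDL} D. Coupier, D. Dereudre and S. Le Stum. Absence of percolation for Poisson outdegree-one graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(2):1179--1202, 2020. arXiv:1610.01938.

\bibitem{CDL2} D. Coupier, D. Dereudre and S. Le Stum. Existence and percolation results for stopped germ-grain models with unbounded velocities. arXiv:2001.08027, 2020.

\bibitem{DEL} D. J. Daley, S. Ebert and G. Last. Two lilypond systems of finite line-segments. \emph{Probab. Math. Statist.}, 36(2):221--246, 2016.

\bibitem{DL} D. J. Daley and G. Last. Descending chains, the lilypond model, and mutual-nearest-neighbour matching. \emph{Adv. in Appl. Probab.}, 37:604--628, 2005.

\bibitem{HM} O. H\"aggstr\"om and R. Meester. Nearest neighbor and hard sphere models in continuum percolation. \emph{Random Structures Algorithms}, 9:295--315, 1996.

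\bibitem{H} C. Hirsch. On the absence of percolation in a line-segment based lilypond model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52, 2016. arXiv:1301.7279.

\bibitem{HS} A. E. Holroyd and T. Soo. Insertion and deletion tolerance of point processes. \emph{Electron. J. Probab.}, 18, 2013. arXiv:1007.3538.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\end{thebibliography}

\end{document}
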